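\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

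\title{Vector bundles on the perfectoid projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what replaces Grothendieck's splitting theorem on the perfectoid projective line.
We attach to a vector bundle of rank $r$ a collection of $r$ real slopes, compatible with tensor operations, and show that the bundle is an iterated extension of line bundles whose degrees are arbitrarily close to its slopes.
We also give a necessary and sufficient condition for splitting.
In each rank at least two, every collection of real numbers with sum in $\Z[1/p]$ is realized by uncountably many indecomposable bundles, and no Borel invariant classifies them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a perfectoid field of residue characteristic $p$, and put $\Gamma=\Z[1/p]$.
The perfectoid projective line $X$ over $K$ is one of the first examples of a perfectoid space \cite{Sch}.
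It is glued from two perfectoid discs along the circle with coordinate ring $A=K\langle T^{\pm1/p^\infty}\rangle$.
Its line bundles were determined by Das \cite{Das} and Dorfsman-Hopkins \cite{DH}: they are the sheaves $\cO(a)$ with $a\in\Gamma$.

In higher rank, there are two models for an answer.
On the usual projective line, every vector bundle is a sum of line bundles \cite{Gro}.
On the Fargues--Fontaine curve, vector bundles are classified by their rational slopes \cite{FF}.
On $X$, however, a vector bundle need not split (\cite{Ked}; see \cite[\S7.2.2]{Bed2}).
This leaves the problem of finding a substitute for Grothendieck's theorem, and of deciding whether vector bundles on $X$ can be classified.

In this paper, we solve this problem in all ranks and for every $K$.
The answer is stated in terms of the following invariants.

\begin{definition}[cf.\ Definition \ref{def-slopes} and Corollary \ref{agreement}]\label{intro-def}
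For a vector bundle $E$ of rank $r\ge1$ on $X$, put
\[
\mu_{\min}(E)=-\inf\{d\in\Gamma\mid H^1(X,E(d))=0\}.
\]
The \emph{slopes} $\mu_1,\dots,\mu_r$ of $E$ are defined by
\[
\mu_{r-i+1}+\dots+\mu_r=\mu_{\min}(\wedge^iE)\qquad(1\le i\le r),
\]
and its \emph{polygon} is the function $P_E(i)=\mu_1+\dots+\mu_i$.
\end{definition}

Our first theorem says that these numbers behave as if $E$ were a sum of line bundles of real degrees $\mu_1,\dots,\mu_r$.

\begin{theoremA}[Theorem \ref{minkowski}, Corollaries \ref{tensor} and \ref{agreement}, Proposition \ref{generation}]\label{thmA}
Let $E$ and $E'$ be vector bundles on $X$ with slopes $(\mu_i)$ and $(\mu'_j)$.
\begin{enumerate}
\item The slopes are real numbers, $\mu_1\ge\dots\ge\mu_r$, and $\sum_i\mu_i=\deg E$.
\item The slopes of $E\oplus E'$ are the $\mu_i$ together with the $\mu'_j$. Those of $E\otimes E'$ are the $\mu_i+\mu'_j$, and those of $E^\vee$ are the $-\mu_i$.
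\item The bundle $E(d)$ is globally generated if $d>-\mu_r$, and is not if $d<-\mu_r$.
\end{enumerate}
\end{theoremA}

The next theorem is the substitute for the splitting theorem.
Every bundle of rank $r$ is given by a transition matrix in $\GL_r(A)$.
We say that $E$ \emph{specializes} to $E'$ if a transition matrix of $E'$ is a limit of transition matrices of $E$.

\begin{theoremA}[Theorems \ref{flag} and \ref{specialization}]\label{thmB}
Let $E$ and $E'$ be vector bundles on $X$ of the same rank $r$ and the same degree.
\begin{enumerate}
\item For every $\eta>0$, there are subbundles $E=E_0\supset E_1\supset\dots\supset E_r=0$ with $E_{i-1}/E_i\cong\cO(a_i)$ and $|a_i-\mu_i(E)|<\eta$.
\item If $E$ specializes to $E'$, then $P_E\le P_{E'}$. If $P_E(i)<P_{E'}(i)$ for $0<i<r$, then $E$ specializes to $E'$.
\end{enumerate}
\end{theoremA}

We can also say exactly when the splitting theorem holds in its original form.
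Here $H^1$ carries the quotient topology given by the \v{C}ech complex of the two discs.

\begin{theoremA}[Theorem \ref{splitting}]\label{thmC}
A vector bundle $E$ on $X$ is a direct sum of line bundles if and only if, for each slope $\mu$ of $E$, we have $\mu\in\Gamma$ and $H^1(X,E(-\mu))$ is Hausdorff.
\end{theoremA}

Finally, we show that all conceivable slopes occur and that a classification up to isomorphism is impossible.
By a \emph{Borel invariant} in rank $r$, we mean a Borel map from $\GL_r(A)$ to a separable metric space whose value depends only on the isomorphism class of the bundle.
This allows, for example, countably many parameters in $\Z$, $\R$ and $\mathbb{C}_p$.

\begin{theoremA}[Theorem \ref{wild}]\label{thmD}
Let $r\ge2$, and let $\nu_1\ge\dots\ge\nu_r$ be real numbers with sum in $\Gamma$.
Then there are uncountably many pairwise non-isomorphic indecomposable vector bundles on $X$ with slopes $\nu_1,\dots,\nu_r$.
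They can be chosen so that a given Borel invariant takes the same value on all of them.
\end{theoremA}

For instance, there are bundles with slopes $\pm\sqrt2$.
Hence the slopes do not in general come from a Harder--Narasimhan filtration by subbundles.
We give two applications: the Grothendieck group of vector bundles on $X$ is $\Z\oplus\Gamma$ (Corollary \ref{K0}), and the only rigid bundles are the $\cO(a)^{\oplus r}$ (Corollary \ref{rigid}).

Our main tool is the notion of an \emph{asymptotic section} (Definition \ref{def-slopes}).
This is a bounded sequence of pairs of sections on the two discs whose difference on the circle tends to zero along an ultrafilter.
Asymptotic sections can be produced by the Riemann--Roch theorem at finite level.
We prove an analogue of Minkowski's second theorem for them, and then return to true sections by successive approximation.

\begin{remark}
Besides the works above, Bedi \cite{Bed1,Bed2} studied transition matrices on $X$ and a notion of splitting grade by grade.
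The archimedean counterpart of our problem is the factorization of almost periodic matrix functions, which is also known to fail in general \cite{BKS}.
Verjovsky \cite{Ver} compares a complex solenoidal projective line with perfectoid geometry.
The proof of Theorem \ref{minkowski} adapts the method of successive minima, developed over fields of series by Mahler \cite{Mah}.
Theorem \ref{thmB}(2) extends the classical behaviour of polygons under specialization \cite{Sha}.
We do not decide which specializations occur when the two polygons touch at some $0<i<r$.
\end{remark}

\subsection*{Structure of this paper}
Section 2 recalls the description of bundles by matrices and proves two division lemmas.
Section 3 introduces asymptotic sections and constructs the slopes.
In Section 4, we compare the slopes with cohomology and obtain Theorems \ref{thmA} and \ref{thmC}.
Section 5 treats specialization and proves Theorems \ref{thmB} and \ref{thmD}.

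\section{Preliminaries}

\subsection{Notation and terminology}
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item We write $K^\circ$ for the valuation ring of $K$ and $k$ for its residue field. The field $k$ is perfect, and $|K^\times|$ is dense in $\R_{>0}$. The letter $q$ always denotes a power of $p$.
\item The ring $A$ is the completion of the $\Gamma$-graded ring $K[T^\Gamma]$ for the Gauss norm. Each $f\in A$ has a unique expansion $f=\sum_{\gamma\in\Gamma}f_\gamma T^\gamma$ with $f_\gamma\to0$. This is its topological homogeneous decomposition in the sense of \cite[\S3]{IY}. The norm $|f|=\max_\gamma|f_\gamma|$ is multiplicative. Vectors and matrices carry the maximum norm.
\item We denote by $A_+$, $A_-$ and $A^{(q)}$ the closed subrings of series whose exponents are $\ge0$, are $\le0$, and lie in $q^{-1}\Z$, respectively. Put $A_\pm^{(q)}=A_\pm\cap A^{(q)}$. Elements of $A^{(q)}$ are said to be of \emph{level} $q$. Elements of finite level are dense in $A$ and in $A_\pm$.
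\item For $a\in\Gamma^r$, put $\cO(a)=\bigoplus_i\cO(a_i)$. A bundle of this form is called \emph{split}. For a decreasing $a\in\R^r$, put $P_a(i)=a_1+\dots+a_i$. ``Decreasing'' always allows equalities.
\end{enumerate}

\subsection{Transition matrices}
The space $X$ is the union of the affinoid perfectoid spaces with rings $A_+$ and $A_-$, and their intersection has ring $A$.
For $g\in\GL_r(A)$, let $E_g$ be the bundle whose modules of sections on the two discs are
\[
A_+^r\subset A^r\qquad\text{and}\qquad gA_-^r\subset A^r.
\]
Thus $\cO(a)=E_{T^a}$ and $E_g(d)=E_{T^dg}$.
We have $E_g\cong E_{g'}$ if and only if $g'=UgV$ for some $U\in\GL_r(A_+)$ and $V\in\GL_r(A_-)$.
We use the following known results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 6.3]{Sch}, \cite[\S2.7]{KL})} Vector bundles on an affinoid perfectoid space correspond to finite projective modules and have no higher cohomology.
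\item \textup{(\cite{Das,DH})} Finite projective $A_\pm$-modules are free. Every line bundle on $X$ is isomorphic to $\cO(a)$ for a unique $a\in\Gamma$.
\item \textup{(\cite{Gro} and rigid GAGA \cite{FvdP})} Every $g\in\GL_r(A^{(q)})$ can be written as $U\diag(T^{c_1},\dots,T^{c_r})V$ with $U\in\GL_r(A_+^{(q)})$, $V\in\GL_r(A_-^{(q)})$ and $c_i\in q^{-1}\Z$.
\end{enumerate}
\end{theorem}

Hence every bundle is some $E_g$, and its cohomology is computed by the map
\[
\Psi_g\colon A_+^r\oplus A_-^r\longrightarrow A^r,\qquad(x,y)\longmapsto x-gy.
\]
We identify $H^0(E_g)$ with $A_+^r\cap gA_-^r$, and $H^1(E_g)$ with the cokernel of $\Psi_g$.

The \emph{degree} of $E_g$ is the element $e\in\Gamma$ with $\det E_g\cong\cO(e)$.
After changing bases, we can arrange that $\det g=T^e$.
Since the norm is multiplicative, a unit of $A$ has a unique term of largest norm, and for a unit of $A_\pm$ this is the constant term.
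So $e$ is the exponent of the largest term of $\det g$.
In particular, the degree is locally constant on $\GL_r(A)$.

\subsection{Division lemmas}

\begin{lemma}\label{division}
Let $0\ne\Delta\in A$.
Every $w\in A$ can be written as $w=x+\Delta y$ with $x\in A_+$, $y\in A$, $|x|\le|w|$ and $|y|\le|w|/|\Delta|$.
If $\Delta$ and $w$ are of level $q$, then $x$ and $y$ can be taken of level $q$.
\end{lemma}

\begin{proof}
We may assume $|\Delta|=1$.
Let $\Delta_0$ be the finite sum of the terms of $\Delta$ of norm one, so that $|\Delta-\Delta_0|<1$.
Choose $q$ such that $\Delta_0$ is of level $q$, and write
\[
\Delta_0=T^m(c+T^{1/q}Q),\qquad |c|=1,\quad Q\in K^\circ[T^{1/q}].
\]
Then $T^{-1/q}\equiv-c^{-1}Q$ modulo $\Delta_0K^\circ[T^{\pm1/q}]$.
Hence every monomial is congruent modulo $\Delta_0K^\circ[T^\Gamma]$ to a polynomial over $K^\circ$ with non-negative exponents.
Summing over the terms of $w$, we get $w=x_0+\Delta_0y_0$ with $x_0\in A_+$ and $|x_0|,|y_0|\le|w|$.
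Thus $w=x_0+\Delta y_0+(\Delta_0-\Delta)y_0$.
We repeat the construction with the last term and sum the resulting series.
If $\Delta$ and $w$ are of level $q$, then every step stays at level $q$.
\end{proof}

We call $h\in K^\circ[T^\Gamma]$ \emph{distinguished of degree} $\delta$ if its exponents lie in $[0,\delta]$ and its coefficients of $1$ and $T^\delta$ are units.
Products of distinguished polynomials are distinguished.

\begin{lemma}\label{distinguished}
Let $\delta\in\Gamma$ be non-negative.
\begin{enumerate}
\item If $h$ is distinguished of degree $\delta$ and $w\in A$, then
\[
\dist(hw,A_+)=\dist(w,A_+),\qquad\dist(hw,T^\delta A_-)=\dist(w,A_-).
\]
\item If moreover $h$ is of level $q$, then $\dim_KA^{(q)}/hA^{(q)}\le q\delta$.
\item For every $0\ne\Delta\in A$, there are a distinguished $h$ of degree $\delta$ and $\alpha,\beta\in A$ such that $\alpha\Delta+\beta h=1$, $|\alpha|\le|\Delta|^{-1}$ and $|\beta|\le1$.
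\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $w'$ be the part of $w$ with negative exponents, which we may assume to be nonzero.
The first two distances are $\dist(hw',A_+)$ and $|w'|$.
Let $\gamma<0$ be the smallest exponent of a term of $w'$ of largest norm.
The coefficient of $T^\gamma$ in $hw'$ has norm $|w'|=|hw'|$, which gives the first equality.
The second follows in the same way from the part with positive exponents.

(2): The ring $K^\circ[T^{\pm1/q}]/(h)$ is spanned over $K^\circ$ by the $T^{j/q}$ with $0\le j<q\delta$.
Reduce a series term by term.

(3): We may assume $|\Delta|=1$.
Some power $\overline\Delta{}^q$ of its reduction lies in $k[T^{\pm1}]$.
There are infinitely many monic irreducible polynomials in $k[T]$ whose degree is a power of $p$: if $k$ is infinite, take linear ones.
Choose such an $H\ne T$, of degree $m$, which does not divide $\overline\Delta{}^q$.
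In the perfect ring $k[T^\Gamma]$, the elements $H^{\delta/m}$ and $\overline\Delta$ generate the unit ideal.
Let $h$ be a distinguished lift of $H^{\delta/m}$.
Lifting a B\'ezout relation gives $\alpha\Delta+\beta h=1+z$ with $|\alpha|,|\beta|\le1$ and $|z|<1$.
It remains to divide by $1+z$.
\end{proof}

\section{Asymptotic sections}

\subsection{The slope filtration}

\begin{construction}
Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$.
Let $\tA$ be the ring of bounded sequences $(f_n)$ in $A$, modulo those with $\lim_\omega|f_n|=0$.
The formula $|(f_n)|=\lim_\omega|f_n|$ defines a multiplicative norm.
So $\tA$ is a domain containing $A$, and we denote its fraction field by $\cF$.

Let $\tA_\pm\subset\tA$ be the subring of classes of sequences in $A_\pm$.
A class $(f_n)$ lies in $\tA_\pm$ if and only if $\lim_\omega\dist(f_n,A_\pm)=0$.
The projection onto the terms with non-negative exponents extends to $\tA$ and has norm one.
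Applying it, we see that
\begin{equation}\label{negative}
\tA_+\cap T^d\tA_-=0\qquad\text{for }d<0.
\end{equation}
\end{construction}

\begin{definition}\label{def-slopes}
Let $g\in\GL_r(A)$ and $a\in\Gamma$.
An \emph{asymptotic section} of $E_g(-a)$ is an element of
\[
S_a(g)=\tA_+^r\cap T^{-a}g\tA_-^r.
\]
Let $F^a\subset\cF^r$ be the $\cF$-span of $S_a(g)$.
These subspaces decrease as $a$ increases.
For $1\le i\le r$, put
\[
\mu_i=\mu_i(E_g)=\sup\{a\in\Gamma\mid\dim F^a\ge i\}.
\]
\end{definition}

Clearly $\mu_1\ge\dots\ge\mu_r$.
From now on, ``slopes'' refers to these numbers.
We show in Corollary \ref{agreement} that they agree with Definition \ref{intro-def}.

\begin{remark}\label{invariance}
Let $g,g'\in\GL_r(A)$, and suppose that $g'=UgV$ with $U\in\GL_r(\tA_+)$ and $V\in\GL_r(\tA_-)$.
Then $S_a(g')=US_a(g)$, so $E_g$ and $E_{g'}$ have the same slopes.
In particular, the slopes depend only on the isomorphism class of the bundle.
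Twisting by $\cO(d)$ adds $d$ to each of them.
\end{remark}

\begin{lemma}\label{bounded}
We have $\mu_1<+\infty$.
\end{lemma}

\begin{proof}
Write $g=g_0+g_1$, where the exponents of $g_0$ are at most some $M$ and $|g_1||g^{-1}|<1$.
Let $a>M$, and let $u=T^{-a}gv$ with $u\in\tA_+^r$ and $v\in\tA_-^r$.
The projection onto non-negative exponents fixes $u$ and kills $T^{-a}g_0v$.
Hence $|u|\le|g_1||v|\le|g_1||g^{-1}||u|$, and $u=0$.
\end{proof}

\subsection{The sum of the slopes}
The following equality is the basis of all later results.

\begin{theorem}\label{minkowski}
For every vector bundle $E$ on $X$, the slopes are finite and $\mu_1+\dots+\mu_r=\deg E$.
\end{theorem}

\begin{proof}
Write $E=E_g$ with $\det g=T^e$.
We first prove $\sum_i\mu_i\ge e$.
Suppose that $\sum_i\mu_i<e$, where the value $-\infty$ is allowed.
By Lemma \ref{bounded}, we can choose $b_1\ge\dots\ge b_r$ in $\Gamma$ with
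\[
b_i>\mu_i\quad\text{for all }i,\qquad\sum_ib_i\le e.
\]
Choose a basis $u_1,\dots,u_r\in\tA^r$ of $\cF^r$ such that each $F^a$ is spanned by an initial segment of it.
Put $\Delta=\det(u_1,\dots,u_r)\ne0$.
Let $\lambda_j(s)$ be the same determinant with $u_j$ replaced by $s$.
Cramer's rule gives
\begin{equation}\label{cramer}
\Delta s=\sum_j\lambda_j(s)u_j.
\end{equation}

\smallskip\noindent\textbf{Step 1. Auxiliary divisors.}
Represent each $u_j$ by a bounded sequence of vectors of finite level.
This gives representatives $\Delta_n$ and $\lambda_{j,n}$ of $\Delta$ and $\lambda_j$.
Choose also matrices $g_n\to g$ of finite level.
We restrict to a set of indices in $\omega$ on which $|\Delta_n|\ge|\Delta|/2$ and $|\det g_n-T^e|<1$.

For $1\le j<r$, apply Lemma \ref{distinguished}(3) to $\Delta_n$ to obtain a distinguished polynomial $f_{j,n}$ of degree $b_j-b_{j+1}$.
Put
\[
h_{j,n}=f_{j,n}f_{j+1,n}\cdots f_{r-1,n},\qquad h_{r,n}=1.
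\]
Then $h_{j,n}$ is distinguished of degree $b_j-b_r$.
Let $h_j\in\tA$ be its class.
The element $h_i$ divides $h_j$ for $j\le i$.
Since the B\'ezout coefficients are bounded, $h_j$ and $\Delta$ generate the unit ideal of $\tA$.

\smallskip\noindent\textbf{Step 2. An auxiliary section.}
For each $n$, choose $q$ such that $T^{b_r}$ and all the data above with index $n$ are of level $q$.
Factor $g_n$ as in Theorem \ref{known}(3), with exponents $c_i$ of sum $e$.
The space
\[
(A_+^{(q)})^r\cap T^{-b_r}g_n(A_-^{(q)})^r
\]
has dimension
\[
\sum_i\max\{0,q(c_i-b_r)+1\}\ge q(e-rb_r)+r.
\]
By Lemma \ref{distinguished}(2), the conditions $\lambda_{j,n}(s)\in h_{j,n}A^{(q)}$ for all $j$ define a subspace of codimension at most
\[
q\sum_j(b_j-b_r)\le q(e-rb_r).
\]
Hence there is a solution $s_n$ with $|s_n|=1$.
The quotients $\lambda_{j,n}(s_n)/h_{j,n}$ are bounded, because $|h_{j,n}|=1$.
We obtain an element $s$ with
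\[
0\ne s\in S_{b_r}(g),\qquad\lambda_j(s)\in h_j\tA\quad\text{for all }j.
\]

\smallskip\noindent\textbf{Step 3. Division.}
Let $i$ be the largest index with $\lambda_i(s)\ne0$.
Then $h_i$ divides every $\lambda_j(s)$, so it divides $\Delta s$ by \eqref{cramer}.
As $h_i$ and $\Delta$ generate the unit ideal, we have $s=h_is'$ for some $s'\in\tA^r$.
Now
\[
h_is'\in\tA_+^r,\qquad h_i\cdot T^{b_i}g^{-1}s'\in T^{b_i-b_r}\tA_-^r.
\]
Lemma \ref{distinguished}(1) shows that $s'\in\tA_+^r$ and $T^{b_i}g^{-1}s'\in\tA_-^r$.
Thus $s'\in S_{b_i}(g)$.
Since $b_i>\mu_i$, the space $F^{b_i}$ lies in the span of $u_1,\dots,u_{i-1}$.
This gives $\lambda_i(s)=0$, a contradiction.
Hence $\sum_i\mu_i\ge e$, and all slopes are finite.

\smallskip\noindent\textbf{Step 4. The opposite inequality.}
Let $a_i\in\Gamma$ satisfy $a_i<\mu_i$.
Since $\dim F^{a_i}\ge i$, we can successively choose $s_i\in S_{a_i}(g)$ which are linearly independent over $\cF$.
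Their determinant is a nonzero element of $\tA_+\cap T^{e-\sum a_i}\tA_-$.
By \eqref{negative}, we have $\sum_ia_i\le e$.
Letting $a_i$ tend to $\mu_i$ finishes the proof.
\end{proof}

\begin{corollary}\label{tensor}
Let $E$ and $E'$ have slopes $(\mu_i)$ and $(\mu'_j)$.
\begin{enumerate}
\item The slopes of $E\oplus E'$ are the $\mu_i$ together with the $\mu'_j$. In particular, the slopes of $\cO(a)$ are the entries of $a$.
\item The slopes of $E\otimes E'$ are the $\mu_i+\mu'_j$.
\item The slopes of $\wedge^mE$ are the $\mu_{i_1}+\dots+\mu_{i_m}$ with $i_1<\dots<i_m$.
\item The slopes of $E^\vee$ are the $-\mu_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $a_i<\mu_i$ and $a'_j<\mu'_j$ in $\Gamma$, and independent asymptotic sections $s_i$ of $E(-a_i)$ and $s'_j$ of $E'(-a'_j)$, as in Step 4 above.
The $s_i\otimes s'_j$ are independent asymptotic sections of the bundles $(E\otimes E')(-a_i-a'_j)$.
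So the $l$-th slope of $E\otimes E'$ is at least the $l$-th largest of the numbers $a_i+a'_j$.
In the limit, it is at least the $l$-th largest of the $\mu_i+\mu'_j$.
By Theorem \ref{minkowski}, both collections have sum $\deg(E\otimes E')$, so they coincide.
This proves (2).

The same argument, with direct sums and exterior products of sections, proves (1) and (3).
Finally, (4) follows from $E^\vee\cong(\wedge^{r-1}E)(-\deg E)$.
\end{proof}

\section{Cohomology and splitting}

\subsection{Vanishing and global generation}
We now relate the slopes to true sections.

\begin{theorem}\label{vanishing}
Let $E$ be a vector bundle of rank $r$ and let $d\in\Gamma$.
Then $H^1(E(d))=0$ if $d>-\mu_r$, and $H^1(E(d))\ne0$ if $d<-\mu_r$.
\end{theorem}

\begin{proof}
After twisting, we may assume $d=0$. Write $E=E_g$.

Suppose that $\mu_r>0$.
Then $S_0(g)$ contains $r$ independent elements, which we scale to have norm less than one.
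Taking a suitable term of representing sequences, we find $U\in M_r(A_+)$ and $V\in M_r(A_-)$ such that
\[
|U|\le1,\qquad\Delta=\det U\ne0,\qquad\theta=|U-gV|/|\Delta|<1.
\]
Let $w\in A^r$, and write $w=x+\Delta y$ as in Lemma \ref{division}.
Decompose $\adj(U)y=z_++z_-$ with $z_\pm\in A_\pm^r$ and $|z_\pm|\le|w|/|\Delta|$.
Then
\[
w=(x+Uz_+)+gVz_-+(U-gV)z_-.
\]
The first two terms are the image under $\Psi_g$ of an element whose norm is at most a fixed multiple of $|w|$.
The last term has norm at most $\theta|w|$.
By iteration, $\Psi_g$ is surjective.

Now suppose that $\mu_r<0$ and that $\Psi_g$ is surjective.
By the open mapping theorem, $\tA^r=\tA_+^r+g\tA_-^r$.
By Corollary \ref{tensor}(4), there is a nonzero asymptotic section $t$ of $E^\vee(-a)$ for some $a>0$.
Choose $c\in\Gamma$ with $0<c<a$.
For the standard bilinear form, we have
\[
\langle T^ct,\tA_+^r\rangle\subset T^c\tA_+,\qquad\langle T^ct,g\tA_-^r\rangle\subset T^{c-a}\tA_-.
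\]
So for every bounded sequence $(w_n)$ in $A^r$, the constant term of $\langle T^ct_n,w_n\rangle$ tends to zero along $\omega$.
Take for $w_n$ the monomial vector which picks out a largest coefficient of $T^ct_n$.
This gives $|t|=0$, a contradiction.
\end{proof}

\begin{corollary}\label{agreement}
The slopes of Definitions \ref{intro-def} and \ref{def-slopes} agree.
For each $i$, the function $g\mapsto P_{E_g}(i)$ is upper semicontinuous on $\GL_r(A)$.
\end{corollary}

\begin{proof}
Theorem \ref{vanishing} gives $\mu_{\min}(E)=\mu_r$.
Applying this to exterior powers and using Corollary \ref{tensor}(3), we get the first assertion.

Surjectivity of a bounded map of Banach spaces is preserved by small perturbations.
So $H^1(E_g(d))=0$ is an open condition on $g$, and $\mu_{\min}(E_g)$ is lower semicontinuous by Theorem \ref{vanishing}.
The second assertion follows from $P_E(i)=\deg E-\mu_{\min}(\wedge^{r-i}E)$.
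\end{proof}

The next proof is the usual argument for Castelnuovo--Mumford regularity, with an arbitrarily small twist.

\begin{proposition}\label{generation}
The bundle $E(d)$ is generated by finitely many global sections if $d>-\mu_r$.
It is not globally generated if $d<-\mu_r$.
\end{proposition}

\begin{proof}
Again we assume $d=0$ and $E=E_g$.
If $E$ is globally generated, then $F^0=\cF^r$, and so $\mu_r\ge0$.

Suppose that $\mu_r>0$, and choose $\delta\in\Gamma$ with $0<\delta<\mu_r$.
The sections $1$ and $T^\delta$ of $\cO(\delta)$ give exact sequences
\[
0\to E((n-1)\delta)\to E(n\delta)^{\oplus2}\to E((n+1)\delta)\to0.
\]
By Theorem \ref{vanishing}, for $n\ge0$ we have
\[
H^0(E((n+1)\delta))=H^0(E(n\delta))+T^\delta H^0(E(n\delta))
\]
inside $A_+^r$.
Hence the $A_+$-span $N$ of $H^0(E)$ contains every $H^0(E(n\delta))$.

Let $\mathbf{e}_j$ be a standard basis vector of $A_+^r$.
For large $n$, we can write $\mathbf{e}_j=gy+w$ with $y\in T^{n\delta}A_-^r$ and $|w|$ as small as we wish.
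Since $\Psi_g$ is surjective and therefore open, $w=x_j-gy'$ with $x_j\in A_+^r$, $y'\in A_-^r$ and $|x_j|<1$.
Then $\mathbf{e}_j-x_j=g(y-y')$ lies in $H^0(E(n\delta))$.
The vectors $\mathbf{e}_j-x_j$ form a basis of $A_+^r$, so $N=A_+^r$.
The same argument applies to the other disc.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\subsection{The splitting criterion and its application}
To treat the twist by a slope itself, we decompose a section into homogeneous components for the grading by $\Gamma/q^{-1}\Z$.

\begin{proposition}\label{critical}
If $H^1(E)$ is Hausdorff, then the $\cF$-span of $H^0(E)$ has dimension $\#\{i\mid\mu_i\ge0\}$.
\end{proposition}

\begin{proof}
Write $E=E_g$, and let $N$ be the span in question.
Since $N\subset F^0$, its dimension is at most the stated number.
For the opposite inequality, it suffices to find $\eta>0$ in $\Gamma$ with $F^{-\eta}\subset N$.

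The image of $\Psi_g$ is closed.
By the open mapping theorem, there is $C>0$ with the following property:
\begin{equation}\label{closed}
\text{for }x\in A_+^r,\ y\in A_-^r,\text{ some }s\in H^0(E)\text{ satisfies }|x-s|\le C|x-gy|.
\end{equation}
Choose $\varepsilon>0$ with $\theta=C\varepsilon|g^{-1}|<1$.
Choose a matrix $g_0$ of some level $q$ with $|g-g_0|\le\varepsilon$, and $\eta\in\Gamma$ with $0<\eta<1/q$.
Put
\[
M=\sum_{\gamma\in\Gamma\cap[0,\eta]}T^\gamma H^0(E)\subset H^0(E(\eta)).
\]

Let $u\in A_+^r$ and $v\in T^\eta A_-^r$, and put $\kappa=\max\{|u-gv|,\varepsilon|v|\}$.
We claim that $u$ is within $C\kappa$ of an element of $M$.
We may assume $\kappa>0$.
Write
\[
u=\sum_\gamma T^\gamma u_\gamma,\qquad v=\sum_\gamma T^\gamma v_\gamma,
\]
where $\gamma$ runs over $\Gamma\cap[0,1/q)$ and $u_\gamma,v_\gamma$ are of level $q$.
Multiplication by $g_0$ respects this decomposition.
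Hence $|u_\gamma-g_0v_\gamma|\le|u-g_0v|\le\kappa$, and so $|u_\gamma-gv_\gamma|\le\kappa$.
We always have $u_\gamma\in A_+^r$, and there are two cases.
\begin{itemize}
\item If $\gamma\le\eta$, then $v_\gamma\in A_-^r$. We apply \eqref{closed} to $(u_\gamma,v_\gamma)$ and multiply by $T^\gamma$.
\item If $\gamma>\eta$, then $T^\gamma v_\gamma\in A_-^r$. We apply \eqref{closed} to $(T^\gamma u_\gamma,T^\gamma v_\gamma)$.
\end{itemize}
In both cases, $T^\gamma u_\gamma$ is within $C\kappa$ of an element of $M$.
Only finitely many $u_\gamma$ have norm greater than $C\kappa$, so the claim follows.

Now let $u\in S_{-\eta}(g)$.
Applying the claim to representatives of $u$ and $v=g^{-1}u$, we find $s\in S_{-\eta}(g)$, represented by a sequence in $M$, such that $|u-s|\le\theta|u|$.
Let $\ell\colon A^r\to A$ be an $A$-linear form vanishing on $H^0(E)$.
Then $\ell(u)=\ell(u-s)$.
Repeating the construction with $u-s$ gives $|\ell(u)|\le|\ell|\theta^n|u|$ for all $n$, so $\ell(u)=0$.
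Since $N$ is spanned by vectors in $A^r$, it is the common kernel of these forms $\ell$.
Thus $u\in N$.
\end{proof}

\begin{theorem}\label{splitting}
A vector bundle $E$ is split if and only if, for every $i$, we have $\mu_i\in\Gamma$ and $H^1(E(-\mu_i))$ is Hausdorff.
\end{theorem}

\begin{proof}
The condition is necessary, since $A_++T^dA_-$ is closed in $A$ for every $d$.
Conversely, suppose that it holds.
By Proposition \ref{critical}, the span of $H^0(E(-\mu_i))$ has dimension at least $i$.
So there are independent sections $s_i\in H^0(E(-\mu_i))$.
They define a map $\bigoplus_i\cO(\mu_i)\to E$.
By Theorem \ref{minkowski}, its determinant is a nonzero element of $H^0(\cO)=K$.
Hence the map is an isomorphism.
\end{proof}

\begin{corollary}\label{rigid}
We have $H^1(E\otimes E^\vee)=0$ if and only if $E\cong\cO(a)^{\oplus r}$ for some $a\in\Gamma$.
\end{corollary}

\begin{proof}
One direction follows from $H^1(\cO)=0$.
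If $H^1(E\otimes E^\vee)=0$, then $\mu_r-\mu_1\ge0$ by Theorem \ref{vanishing} and Corollary \ref{tensor}.
So all slopes of $E\otimes E^\vee$ are zero, and this bundle is trivial by Theorem \ref{splitting}.
Restriction to the fibre at $T=0$ is then an isomorphism of $K$-algebras $\operatorname{End}(E)\cong M_r(K)$.
The matrix units decompose $E$ into $r$ isomorphic line bundles.
\end{proof}

\section{Specialization and indecomposable bundles}

\subsection{Filtrations by line bundles}
We first need a version of Serre's lemma on nowhere vanishing sections.
The dimension count is carried out for a polynomial approximation.

\begin{lemma}\label{serre}
Let $E=E_g$ have rank $r\ge2$ and be generated by global sections $s_1,\dots,s_m$.
Let $N\subsetneq\cF^r$ be a subspace.
Then some $K$-linear combination of the $s_j$ lies outside $N$ and generates a subbundle $\cO\subset E$.
\end{lemma}

\begin{proof}
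Consider the set of $c\in K^m$ for which $\sum_jc_js_j$ is unimodular on both discs.
It is open, and the condition $\sum_jc_js_j\in N$ defines a proper subspace of $K^m$.
So it suffices to show that this open set is non-empty.

The sections give a surjection $A_+^m\to A_+^r$.
Its kernel is a free direct summand.
Let $B$ be an $m\times(m-r)$ matrix whose columns form a basis of the kernel, and let $L$ be a left inverse of $B$.
Choose a matrix $B'$ over some $K[T^{1/q}]$ with $|B-B'||L|\le1/2$.
Since $1+m-r<m$, the polynomial map $(T^{1/q},z)\mapsto B'z$ to affine $m$-space is not dominant.
So there is a polynomial $\Phi_+$ in $m$ variables over $K^\circ$, of Gauss norm one, such that $\Phi_+(B'z)=0$ identically.

Let $c\in(K^\circ)^m$, and suppose that $\sum_jc_js_j$ is not unimodular over $A_+$.
Then it vanishes at some point $x$ of the Berkovich spectrum of $A_+$ \cite[\S1.2]{Ber}.
Thus $c=B(x)z$ with $z=L(x)c$, and $|c-B'(x)z|\le1/2$.
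It follows that $|\Phi_+(c)|\le1/2$.

The other disc gives a polynomial $\Phi_-$ with the same property.
Because $|K^\times|$ is dense, the supremum of $|\Phi_+\Phi_-|$ on $(K^\circ)^m$ equals its Gauss norm, which is one.
Any $c\in(K^\circ)^m$ with $|\Phi_+(c)\Phi_-(c)|>1/2$ has the required property.
\end{proof}

\begin{theorem}\label{flag}
For every vector bundle $E$ of rank $r$ and every $\eta>0$, there are subbundles $E=E_0\supset\dots\supset E_r=0$ with $E_{i-1}/E_i\cong\cO(a_i)$ and $|a_i-\mu_i(E)|<\eta$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear.
Write $E=E_g$ and put $\eta'=\eta/(2r)$.
Choose $b_1\ge\dots\ge b_r$ in $\Gamma$ with $\mu_i-\eta'<b_i<\mu_i$.
Choose independent elements $t_i\in S_{b_i}(g)$ for $i<r$, and let $N$ be their span.
By Proposition \ref{generation} and Lemma \ref{serre}, there is a section $s\notin N$ of $E(-b_r)$ which defines a subbundle $\cO(b_r)\subset E$.

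Let $Q$ be the quotient.
The map $E\to Q$ sends asymptotic sections to asymptotic sections, and its kernel over $\cF$ is the line spanned by $s$.
So the images of the $t_i$ are independent, and
\[
\mu_i(Q)\ge b_i>\mu_i-\eta'\qquad(i<r).
\]
On the other hand, Theorem \ref{minkowski} gives
\[
\sum_{i<r}\mu_i(Q)=\deg E-b_r<\sum_{i<r}\mu_i+\eta'.
\]
Therefore $|\mu_i(Q)-\mu_i|<r\eta'=\eta/2$ for all $i<r$.
We apply the induction hypothesis to $Q$ and $\eta/2$, and put $a_r=b_r$.
\end{proof}

\begin{corollary}\label{K0}
Rank and degree identify the Grothendieck group of vector bundles on $X$ with $\Z\oplus\Gamma$.
\end{corollary}

\begin{proof}
By Theorem \ref{flag}, the group is generated by line bundles.
For $a,b\ge0$, the sections $1$ of $\cO(a)$ and $T^b$ of $\cO(b)$ have no common zero.
They give exact sequences
\[
0\to\cO(c)\to\cO(c+a)\oplus\cO(c+b)\to\cO(c+a+b)\to0.
\]
Hence $a\mapsto[\cO(a)]-[\cO]$ is additive, and the assertion follows.
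\end{proof}

\subsection{Specialization}
We write $E\rightsquigarrow E'$ if $E$ specializes to $E'$.
The transition matrices of $E$ form an orbit of $\GL_r(A_+)\times\GL_r(A_-)$, which acts on $\GL_r(A)$ by homeomorphisms.
Specialization is the closure relation between orbits, so it is transitive.
The following lemma is classical.

\begin{lemma}\label{dominance}
Let $a,b\in\Gamma^r$ be decreasing, with the same sum and with $P_b\le P_a$.
Then $\cO(b)\rightsquigarrow\cO(a)$.
\end{lemma}

\begin{proof}
Choose $q$ with $a,b\in q^{-1}\Z^r$.
By the standard description of the dominance order, $b$ is obtained from $a$ by finitely many moves, each of which replaces two entries $\alpha,\beta$ by $\gamma,\alpha+\beta-\gamma$ with $\alpha>\gamma>\beta$.
So it suffices to treat one move.
For $t\in K^\times$, one row operation over $A_+$ and one column operation over $A_-$ transform
\[
\begin{pmatrix}T^\alpha&0\\tT^\gamma&T^\beta\end{pmatrix}
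\qquad\text{into}\qquad
\begin{pmatrix}0&-t^{-1}T^{\alpha+\beta-\gamma}\\tT^\gamma&0\end{pmatrix}.
\]
Now let $t$ tend to zero in the first matrix.
\end{proof}

\begin{proposition}\label{approximation}
Let $g\in\GL_r(A)$ and $\eta>0$.
Then $g$ is a limit of matrices $g'$ such that $E_{g'}$ is split and $|\mu_i(E_{g'})-\mu_i(E_g)|<\eta$ for all $i$.
\end{proposition}

\begin{proof}
Choose $a_1\ge\dots\ge a_r$ in $\Gamma$ with $\mu_i(E_g)-\eta/r<a_i<\mu_i(E_g)$, and put $D=\diag(T^{a_1},\dots,T^{a_r})$.
Choose independent elements of $S_{a_1}(g),\dots,S_{a_r}(g)$.
They give bounded sequences $U_n\in M_r(A_+)$ and $V_n\in M_r(A_-)$, and a sequence $g_n\to g$, all of finite level, such that
\[
R_n=U_n-g_nV_nD^{-1}
\]
tends to zero along $\omega$, while $\lim_\omega|\det V_n|>0$.

For $\omega$-almost all $n$, apply Lemma \ref{division} to each entry to write $R_n=X_n+(\det V_n)Y_n$.
Here $X_n\in M_r(A_+)$, and $Y_n$ is of finite level and tends to zero along $\omega$.
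Put $g'_n=g_n+Y_nD\adj(V_n)$.
Then $g'_n$ tends to $g$ along $\omega$, and
\[
g'_nV_nD^{-1}=U_n-X_n\in M_r(A_+).
\]
For $\omega$-almost all $n$, the matrix $g'_n$ is invertible and $\deg E_{g'_n}=\deg E_g$.
The bundle $E_{g'_n}$ is split by Theorem \ref{known}(3).
The columns of $U_n-X_n$ are independent sections of the bundles $E_{g'_n}(-a_i)$, so $\mu_i(E_{g'_n})\ge a_i$ for all $i$.
Since the two collections of slopes have the same sum, the required estimate follows.
\end{proof}

\begin{theorem}\label{specialization}
Let $E$ and $E'$ have the same rank $r$ and the same degree.
If $E\rightsquigarrow E'$, then $P_E\le P_{E'}$.
If $P_E(i)<P_{E'}(i)$ for $0<i<r$, then $E\rightsquigarrow E'$.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary \ref{agreement}.

For the second, Theorem \ref{flag} gives a triangular transition matrix of $E$ with diagonal entries $T^{a_i}$, where the $a_i$ are as close as we wish to the slopes of $E$.
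Conjugation by constant diagonal matrices makes the other entries arbitrarily small.
Hence $E\rightsquigarrow\cO(a)$, and we may take $a$ decreasing with $P_a(i)<P_{E'}(i)$ for $0<i<r$.
By Proposition \ref{approximation}, a transition matrix of $E'$ is a limit of transition matrices of split bundles $\cO(b)$ of the same degree with $P_a\le P_b$.
Each of these lies in the closure of the orbit of $E$ by Lemma \ref{dominance}.
So does their limit.
\end{proof}

\subsection{Indecomposable bundles with prescribed slopes}
We conclude with a Baire category argument in a suitable closed subset of $\GL_r(A)$.

\begin{theorem}\label{wild}
Let $r\ge2$, let $\nu\in\R^r$ be decreasing with sum $e\in\Gamma$, and let $\iota$ be a Borel invariant in rank $r$.
Then there are uncountably many pairwise non-isomorphic indecomposable bundles with slopes $\nu$ on which $\iota$ takes the same value.
\end{theorem}

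\begin{proof}
For $0<\eta\le\infty$, let $B_\eta$ be the set of strictly decreasing $b\in\R^r$ with sum $e$ such that
\[
P_\nu(i)<P_b(i)<P_\nu(i)+\eta\qquad(0<i<r).
\]
It is open in the hyperplane $\sum_ib_i=e$.
It is non-empty, as it contains $\nu+t(r-1,r-3,\dots,1-r)$ for small $t>0$.
Since $e\in\Gamma$, the set $B_\eta\cap\Gamma^r$ is dense in $B_\eta$.

Let $\cZ$ be the closure in $\GL_r(A)$ of the set of transition matrices of the bundles $\cO(b)$ with $b\in B_\infty\cap\Gamma^r$.
It is a non-empty locally closed subset of the Banach space $M_r(A)$, and hence a Baire space.
It is stable under $\GL_r(A_+)\times\GL_r(A_-)$.
Lemma \ref{dominance} gives the following property.
\begin{itemize}
\item[$(*)$] For each non-empty open $\mathcal{V}\subset\cZ$, there is $\eta>0$ such that $\mathcal{V}$ contains a transition matrix of $\cO(b)$ for every $b\in B_\eta\cap\Gamma^r$.
\end{itemize}

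\smallskip\noindent\textbf{Step 1. The slopes equal $\nu$ on a comeagre subset of $\cZ$.}
By Corollary \ref{agreement}, we have $P_{E_g}\ge P_\nu$ on $\cZ$, and the condition $P_{E_g}<P_\nu+1/n$ is open.
It is dense by $(*)$.
We intersect these sets over all $n\ge1$.

\smallskip\noindent\textbf{Step 2. Each isomorphism class is meagre in $\cZ$.}
Fix $h\in\GL_r(A)$.
Its orbit is the union over $C\in\mathbb{N}$ of the sets
\[
O_C=\{UhV\mid U\in\GL_r(A_+),\ V\in\GL_r(A_-),\ |U^{\pm1}|,|V^{\pm1}|\le C\}.
\]
If $g\in\GL_r(A)$ lies in the closure of $O_C$, then $g=UhV$ with $U\in\GL_r(\tA_+)$ and $V\in\GL_r(\tA_-)$.
By Remark \ref{invariance}, $E_g$ has the same slopes as $E_h$.
But by $(*)$, the slopes are not constant on any non-empty open subset of $\cZ$.
So $O_C\cap\cZ$ is nowhere dense in $\cZ$.

\smallskip\noindent\textbf{Step 3. Decomposable bundles form a meagre subset of $\cZ$.}
For $C\in\mathbb{N}$, $0<m<r$ and $e'\in\Gamma$, let $D(C,m,e')$ be the set of matrices $U(g'\oplus g'')V$, where $U$ and $V$ are as in the definition of $O_C$, the block $g'$ has size $m$, and
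\[
\det g'=T^{e'},\qquad\det g''=T^{e-e'}.
\]
These countably many sets contain all transition matrices of decomposable bundles of degree $e$.

Suppose that a transition matrix $g$ of $\cO(b)$, with $\sum_ib_i=e$, lies in the closure of $D(C,m,e')$.
Then we have a factorization $g=U(g'\oplus g'')V$ over $\tA$, with $U\in\GL_r(\tA_+)$, $V\in\GL_r(\tA_-)$, and the same determinants of the blocks.
Choose independent sections $s_i\in H^0(E_g(-b_i))$.
The vectors
\[
U^{-1}s_i\in\tA_+^r\cap T^{-b_i}(g'\oplus g'')\tA_-^r
\]
are the columns of a matrix with nonzero determinant.
By Laplace expansion, there is a set $I$ of $m$ columns such that the minor formed with the first $m$ rows and its complementary minor are both nonzero.
Applying \eqref{negative} to these two minors, we obtain
\[
\sum_{i\in I}b_i\le e',\qquad\sum_{i\notin I}b_i\le e-e'.
\]
Hence $\sum_{i\in I}b_i=e'$.

As $I$ varies, this confines $b$ to finitely many proper affine subspaces of the hyperplane $\sum_ib_i=e$.
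They cannot contain $B_\eta\cap\Gamma^r$ for any $\eta>0$.
By $(*)$, the set $D(C,m,e')\cap\cZ$ is nowhere dense in $\cZ$.

\smallskip\noindent\textbf{Step 4. The map $\iota$ is constant on a comeagre subset of $\cZ$.}
By $(*)$, any two non-empty open subsets of $\cZ$ meet a common orbit.
We recall how this gives the topological zero--one law \cite[Theorem 8.46]{Kec}.
If an invariant Borel subset and its complement were both non-meagre, each would be comeagre in a non-empty open set.
After translating one of these open sets to meet the other, we would contradict the Baire property.
So every invariant Borel subset of $\cZ$ is meagre or comeagre.

Take a countable base of the target of $\iota$.
For each of its members, either the inverse image in $\cZ$ or its complement is comeagre.
The map $\iota$ is constant on the intersection of these comeagre sets.

\smallskip\noindent\textbf{Conclusion.}
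By Steps 1, 3 and 4, there is a comeagre subset of $\cZ$ on which $E_g$ is indecomposable with slopes $\nu$ and $\iota$ is constant.
By Step 2, it is not covered by countably many isomorphism classes.
\end{proof}

\end{document}
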